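\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bW}{\mathbf W}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\step}[1]{\smallskip\noindent{\it Step #1.}}

\begin{document}

\title[Discontinuous coefficients under an FCLT alone]{Heavy traffic limit with discontinuous coefficients under a functional central limit theorem alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
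Atar and Miyazawa obtained the diffusion limit of a single server queue that is driven by two independent renewal processes, at rates that are step functions of the queue length. They considered it very unlikely that a functional central limit theorem (FCLT) for the driving processes would suffice. We prove that it suffices, and that the FCLT for the net input is also necessary. We then characterize the bounded state-dependent rates for which an FCLT guarantees a limit: they are exactly those whose scaled versions converge in a Riemann sense. The method also gives limits driven by stable processes and by fractional Brownian motion of any Hurst index and, for almost every choice of thresholds, by an arbitrary limit process. A variant covers multi-level queues with several streams.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two aims. The first is to decide whether the heavy traffic limit of the multi-level queue requires anything of the driving processes beyond a functional central limit theorem (FCLT). The second is to find all forms of state dependence for which nothing more is required.

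In the multi-level queue, finitely many thresholds divide the range of the queue length into levels. An arrival process and a potential service process are run at speeds set by the current level. Atar and Miyazawa \cite[Theorem 2.1]{AM} proved that, if these are independent renewal processes with finite variances, then the scaled queue length converges to a reflected diffusion whose coefficients both jump at the thresholds. In \cite[Remark 2.3]{AM} they record a referee's question, whether an FCLT would be enough, and judge the answer to be ``very likely negative''.

We show that the answer is positive. Theorem \ref{th1} says that the diffusion limit holds if and only if the net input obeys an FCLT, provided that the scaled service processes are $\mathcal C$-tight. No independence, stationarity or moment condition is involved. The coefficients may be discontinuous on any set of measure zero. Theorem \ref{th2} shows that our condition on the rates is the exact one: when it fails, there is an arrival process obeying the FCLT for which the queue, with deterministic service, has no limit. Theorem \ref{th3} treats non-Brownian functional limit theorems, such as those produced by heavy tails and long memory. Theorem \ref{th4} treats several streams whose relative speeds depend on the level.

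The doubt in \cite{AM} stems from the instability of It\^o equations with a discontinuous diffusion coefficient. The queue, however, receives its noise through a time change, and in heavy traffic the arrival and service clocks nearly agree. When time is read on the arrival clock, the noise is additive and only the drift is discontinuous. Every pathwise limit then lies between the minimal and maximal solutions of a differential inclusion. These two are adapted to the limiting noise, even if the queue anticipates it, and we show that they coincide.

\subsection{Related work}

{\it On state-dependent queues.}
The closest result is \cite{AM}, whose proof uses the renewal structure through the decomposition of Daley and Miyazawa \cite{DM}. Kobayashi, Miyazawa and Sakuma \cite{KMS} studied stationary distributions for renewal input and piecewise continuous rates, and left the process limit for such rates open. Theorem \ref{th1} supplies it for a system that starts empty. Miyazawa \cite{Mi26} carried the method of \cite{AM} over to networks with renewal input, identifying the limit under Lipschitz type conditions. Earlier network limits for Markovian or intensity-based models are in \cite{MP,Ya}. Lee and Puhalskii \cite{LP} assume only a functional limit theorem with a continuous limit, also for networks. Their drift is Lipschitz, and their first order rates are constant on the diffusion scale. Krylov and Liptser \cite{KL} allow coefficients that are discontinuous on a null set, under hypotheses on predictable characteristics that an FCLT does not provide.

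{\it On the methods.}
Random time changes, with one clock or several, are treated in \cite[Chapter 6]{EK}, and differential inclusions for discontinuous equations in \cite{Fi}. Uniqueness for almost every driving path is the subject of Davie's theorem \cite{Da}, which concerns Brownian noise without reflection. See \cite{TTW,Pr} for uniqueness with stable noise and \cite{NO,CG} for fractional noise. We prove the uniqueness statements that we need, borrowing several standard ideas. One is to combine an ordering of solutions with uniqueness in law \cite[Section IX.3]{RY}. The others are Krylov's estimate \cite{Kr}, Zvonkin's transformation \cite{Zv} in the resolvent form used in \cite{Pr}, and the stability of one-dimensional diffusions under weak convergence of coefficients, as in \cite{LG}.

\subsection{Paper organization and notation}

The model and the theorems are in \S\ref{sec2}. The pathwise tools are developed in \S\ref{sec3}, and the theorems are proved in \S\ref{sec4}.

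Write $\iota(t)=t$ and $\|\xi\|^*_t=\sup_{s\le t}|\xi(s)|$. The function $t\mapsto\int_0^tg(s)ds$ is denoted by $\int g$, and u.o.c.\ means uniformly on compacts. The letter $B$ stands for a standard Brownian motion and $\To$ for convergence in distribution. A tight sequence of processes is $\mathcal C$-tight if all its limit points have continuous paths. Let $\mathcal D$ be the space of real c\`adl\`ag functions on $\R_+$ that vanish at $0$. The Skorohod map $\Gamma=(\Gamma_1,\Gamma_2)$ on $\mathcal D$ is
\[
\Gamma_2(\psi)(t)=\sup_{s\le t}\psi(s)^-,\qquad \Gamma_1(\psi)=\psi+\Gamma_2(\psi).
\]
Thus $\Gamma(\psi)$ is the only pair $(y,z)\in\mathcal D^2$ with $y=\psi+z\ge0$, $z$ nondecreasing and $dz$ carried by $\{y=0\}$.

We give $\mathcal D$ the $M_1$ topology and $\mathcal D^2$ the product topology. For a continuous limit, $M_1$, $J_1$ and u.o.c.\ convergence are the same, so the choice matters only in Theorem \ref{th3}. We use the following facts from \cite[Chapters 12 and 13]{Wh}. The space is separable and metrizable. A convergent sequence is locally uniformly bounded, and converges at the continuity points of its limit. The maps $\Gamma_1,\Gamma_2$ are continuous, and addition is continuous at pairs without a common jump. If $x_n\to x$, and continuous nondecreasing $\phi_n\in\mathcal D$ converge u.o.c.\ to a strictly increasing $\phi$, then $x_n\circ\phi_n\to x\circ\phi$.

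\section{Model and main results}\label{sec2}

\subsection{Sequence of queueing models}

A counting process is a nondecreasing integer-valued process with paths in $\mathcal D$. The primitives of the $n$-th system are two counting processes $A_n,S_n$ with an arbitrary joint law, where $S_n$ has unit jumps. When $k$ jobs are present, they run at speeds $\la^n(k)>0$ and $\mu^n(k)\ge0$, with $\mu^n(0)=0$. As in \cite{AM}, the system starts empty, so the queue length satisfies
\begin{equation}\label{model}
X^n(t)=A_n\Big(\int_0^t\la^n(X^n(s))ds\Big)-S_n\Big(\int_0^t\mu^n(X^n(s))ds\Big).
\end{equation}
The speeds will be bounded for each $n$, and so \eqref{model} determines $X^n$ from one jump to the next for all time.

Fix $c_n\to\infty$ with $c_n/n\to0$. The diffusion scale is $c_n=\sqrt n$. Set
\[
\hat A^n(t)=\frac{A_n(nt)-nt}{c_n},\quad \hat S^n(t)=\frac{S_n(nt)-nt}{c_n},\quad
\hat X^n=\frac{X^n}{c_n},\quad \hat I^n=\frac{\la^n(0)}{c_n}\int 1_{\{X^n=0\}}.
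\]
For $x\ge0$ and $k=1\vee\lceil c_nx\rceil$, let
\[
\bar\la^n(x)=\frac{\la^n(k)}n,\qquad b^n(x)=\frac{\la^n(k)-\mu^n(k)}{c_n}.
\]

\subsection{Heavy traffic conditions and main theorems}

Our standing heavy traffic condition for \eqref{model} is that, for a constant $C$ and all $n$, $k\ge0$, $x\ge0$,
\begin{equation}\label{HT}
C^{-1}\le \la^n(k)/n\le C,\qquad |b^n(x)|\le C\bar\la^n(x).
\end{equation}
By \emph{limit coefficients} we mean Borel functions $\la,b$ on $\R_+$ with $C^{-1}\le\la\le C$ and $|b|\le C\la$. We consider two ways of converging to them. The first may be called convergence in the Riemann sense.

\begin{itemize}
\item[(R)] For every $R<\infty$,
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\int_0^R\sup_{y\ge0,\,|y-x|<\delta}\Big(|\bar\la^n(y)-\la(x)|+|b^n(y)-b(x)|\Big)dx=0.
\]
\item[(R$'$)] The functions $\la,b$ have one-sided limits everywhere. Whenever $x_n\to x$, each limit point of $(\bar\la^n,b^n)(x_n)$ equals $(\la,b)(x-)$ or $(\la,b)(x+)$. Here and below, $0-$ is read as $0+$.
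\end{itemize}
By bounded convergence, (R$'$) implies (R). Condition (R) also holds when the scaled rates are obtained by sampling almost everywhere continuous functions $\la,b$ at the points $k/c_n$.

The \emph{multi-level queue} is the following special case. There are thresholds $0=\ell^n_0<\dots<\ell^n_K=\infty$ with $\ell^n_i/c_n\to\ell_i$, where $0=\ell_0<\dots<\ell_K=\infty$. The speeds are constant on each level $\bS^n_i=(\ell^n_{i-1},\ell^n_i]$, $1\le i\le K$, and the corresponding values of $(\bar\la^n,b^n)$ converge to $(\la_i,b_i)$. Then (R$'$) holds, with $(\la,b)=(\la_i,b_i)$ on $(\ell_{i-1},\ell_i]$.

For $\sigma>0$, consider
\begin{equation}\label{SDE}
X(t)=\int_0^tb(X(s))ds+\sigma\int_0^t\sqrt{\la(X(s))}\,dB(s)+L(t),\qquad \int_0^\infty X\,dL=0,
\end{equation}
where $X\ge0$ and $L$ is continuous and nondecreasing with $L(0)=0$. For any limit coefficients there is a weak solution $(X,L)$, and its law is unique (see \S\ref{prelim}).

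\begin{theorem}\label{th1}
Let $c_n=\sqrt n$ and $\sigma>0$. Assume {\rm(R)} and that $\hat S^n$ is $\mathcal C$-tight. Let $(X,L)$ solve \eqref{SDE}. Then
\[
(\hat X^n,\hat I^n)\To(X,L)\qquad\text{if and only if}\qquad \hat A^n-\hat S^n\To\sigma B.
\]
\end{theorem}

The theorem of \cite{AM} is the ``if'' part for a multi-level queue with independent renewal primitives, where $\sigma^2=\sigma_A^2+\sigma_S^2$. The value of the diffusion coefficient at $0$ plays no role, since $X$ spends no time there.

\begin{theorem}\label{th2}
Let $c_n=\sqrt n$ and $\sigma>0$, and suppose that there are no limit coefficients for which {\rm(R)} holds. Then there is a counting process $A$ with unit jumps, not depending on $n$, with the following property. For $A_n=A$ and $S_n(t)=\lfloor t\rfloor$, one has $\hat A^n\To\sigma B$, but $\hat X^n$ does not converge in distribution.
\end{theorem}

Thus, under \eqref{HT}, an FCLT for the primitives guarantees a limit for the queue if and only if (R) holds. For example, (R) fails if both speeds equal $n$ at even and $2n$ at odd positive queue lengths.

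\subsection{Other limit processes, and several streams}

Put $\beta=b/\la$ and $\rho=1/\la$. For a general driving process $W$, the role of \eqref{SDE} is taken by
\begin{gather}
(Y,Z)=\Gamma\Big(W+\int\beta(Y)\Big),\label{Yeq}\\
T=\int\rho(Y),\qquad (X,L)=(Y,Z)\circ T^{-1}.\label{TC}
\end{gather}
Equivalently, $(X,L)=\Gamma\big(W\circ\int\la(X)+\int b(X)\big)$.

\begin{theorem}\label{th3}
Suppose that $(\hat A^n,\hat S^n)\To(W_A,W_S)$, where $W_A$ and $W_S$ a.s.\ have no common jump. Let $W=W_A-W_S$.
\begin{itemize}
\item[(a)] Let $W$ be a nondegenerate zero mean $\alpha$-stable L\'evy process, $1<\alpha\le2$, and assume {\rm(R)}. Then \eqref{Yeq} has a unique solution adapted to $W$, and $(\hat X^n,\hat I^n)\To(X,L)$, with $(X,L)$ given by \eqref{TC}.
\item[(b)] The same conclusions hold if $W$ is a nonzero multiple of fractional Brownian motion with any Hurst index $H\in(0,1)$, and {\rm(R$'$)} holds.
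\item[(c)] Let $W$ be arbitrary and let the queue be multi-level. Unless $(\ell_1,\dots,\ell_{K-1})$ lies in a Lebesgue null set, determined by $(\la_i,b_i)_i$ and the law of $W$, the pair $(\hat X^n,\hat I^n)$ converges in distribution. The limit law depends only on $(\la_i,b_i,\ell_i)_i$ and the law of $W$.
\end{itemize}
\end{theorem}

Our last result concerns a multi-level queue in which no single clock makes the noise additive. Let $c_n=\sqrt n$, keep the levels above, and add $\bS^n_0=\{0\}$. There are counting processes $N_{j,n}$, $1\le j\le J$, with signs $\epsilon_j=1$ for arrivals and $\epsilon_j=-1$ for services. Stream $j$ has speed $r^n_{ij}\ge0$ on $\bS^n_i$, and $r^n_{0j}=0$ for service streams. Thus
\begin{equation}\label{streams}
X^n=\sum_{j=1}^J\epsilon_jN_{j,n}\Big(\sum_{i=0}^Kr^n_{ij}G^n_i\Big),\qquad G^n_i=\int1_{\{X^n\in\bS^n_i\}},\qquad \hat I^n=n^{-1/2}\sum_jr^n_{0j}G^n_0.
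\end{equation}
We assume that $X^n$ stays nonnegative. This is automatic for large $n$ if the service streams have unit jumps and only one of them runs on $\bS^n_1$. In place of \eqref{HT}, assume that
\[
r^n_{ij}/n\to r_{ij}\ \ (0\le i\le K),\qquad \sum_jr_{0j}>0,\qquad n^{-1/2}\sum_j\epsilon_jr^n_{ij}\to b_i\ \ (1\le i\le K).
\]

\begin{theorem}\label{th4}
Suppose that the processes $\hat N^n_j(t)=n^{-1/2}(N_{j,n}(nt)-nt)$ converge jointly in distribution to independent driftless Brownian motions with variances $\sigma_j^2\ge0$. Suppose that $s_i^2:=\sum_jr_{ij}\sigma_j^2>0$ for $1\le i\le K$. Then $(\hat X^n,\hat I^n)\To(X,L)$, the solution of \eqref{SDE} with $\sigma=1$ and $(\la,b)=(s_i^2,b_i)$ on $(\ell_{i-1},\ell_i]$.
\end{theorem}

\begin{remark}[About the exceptional thresholds]
The null set in Theorem \ref{th3}(c) cannot be dropped. Take $K=2$, $\ell^n_1=c_n$, $\la^n\equiv n$, and service speeds $n$ and $n-c_n$ on the two levels. Let $S_n(u)=\lfloor u\rfloor$ and $A_n(u)=\lfloor u+a_n\min(u/n,1)\rfloor$, where $a_n=c_n+(-1)^n\sqrt{c_n}$. Then $W=\iota\wedge1$. For large odd $n$ the threshold is never passed, and $\hat X^n\to\iota\wedge1$. Along even $n$, $\hat X^n\to\iota$.
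\end{remark}

\begin{remark}[About the scope]
Theorem \ref{th4} allows a separate arrival process for each level, whose clock stops while the queue is at other levels. This differs from the two-level model of \cite{Mi25}, about which we make no claim. We do not treat networks, and we have not determined whether (R) suffices in Theorem \ref{th3}(b).
\end{remark}

\section{The arrival clock and relaxed solutions}\label{sec3}

\subsection{The arrival clock}

Let $\beta^n=b^n/\bar\la^n$ and $\rho^n=1/\bar\la^n$, so that $|\beta^n|\le C$ and $C^{-1}\le\rho^n\le C$. Define
\[
\tau^n=\frac1n\int\la^n(X^n),\qquad T^n=(\tau^n)^{-1},\qquad (Y^n,Z^n)=(\hat X^n,\hat I^n)\circ T^n,\qquad O^n=\int1_{\{Y^n=0\}},
\]
\[
\phi^n=\int\Big(1-\frac{c_n}n\beta^n(Y^n)\Big)1_{\{Y^n>0\}},\qquad W^n=\hat A^n-\hat S^n\circ\phi^n-\beta^n(0)O^n.
\]

\begin{lemma}\label{clock}
One has $O^n=(c_n/n)Z^n$ and
\begin{equation}\label{pre}
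(Y^n,Z^n)=\Gamma\Big(W^n+\int\beta^n(Y^n)\Big),\quad \Big|T^n-\int\rho^n(Y^n)\Big|\le CO^n,\quad |\phi^n-\iota|\le O^n+\frac{Cc_n}n\iota.
\end{equation}
Suppose that, at some sample point, $\hat A^n\to w_A$ and $\hat S^n\to w_S$, where $w_A,w_S$ have no common jump. Then at that point $O^n\to0$ u.o.c.\ and $W^n\to w_A-w_S$.
\end{lemma}

\begin{proof}
The derivative of $T^n$ is $n/\la^n(c_nY^n)$. This gives the identity for $O^n$ and the bound on $T^n$. It also shows that at time $T^n(u)$ the arguments of $A_n$ and $S_n$ in \eqref{model} are $nu$ and $n\phi^n(u)$. Hence
\begin{equation}\label{pre2}
Y^n=\hat A^n-\hat S^n\circ\phi^n+\frac n{c_n}(\iota-\phi^n)=\hat A^n-\hat S^n\circ\phi^n+\int\beta^n(Y^n)1_{\{Y^n>0\}}+Z^n.
\end{equation}
Since $dZ^n$ is carried by $\{Y^n=0\}$, the first part of \eqref{pre} follows. The bound on $\phi^n$ is immediate from its definition.

For large $n$ we have $\phi^n\le2\iota$, so \eqref{pre2} gives $Z^n(u)\le\|\hat A^n\|^*_u+\|\hat S^n\|^*_{2u}+Cu$. At the given sample point, therefore, $O^n\to0$ and $\phi^n\to\iota$ u.o.c. The last claim follows from the continuity of composition and addition.
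\end{proof}

\subsection{Envelopes}

Let $\kappa$ stand for $\beta$ or $\rho$. Along a given subsequence, define the envelopes
\[
\ol\kappa(x)=\lim_{\delta\downarrow0}\limsup_n\sup_{|y-x|<\delta}\kappa^n(y),\qquad
\ul\kappa(x)=\lim_{\delta\downarrow0}\liminf_n\inf_{|y-x|<\delta}\kappa^n(y).
\]
They are upper and lower semicontinuous, respectively. If $x_n\to x$, all limit points of $\kappa^n(x_n)$ lie in $[\ul\kappa(x),\ol\kappa(x)]$.

Call the subsequence \emph{regular} if $\sup_I\kappa^n$ and $\inf_I\kappa^n$ converge along it, for both choices of $\kappa$ and every bounded interval $I\subset\R_+$ with rational endpoints. Every subsequence contains a regular one. Along a regular subsequence, $\limsup_n$ and $\liminf_n$ may be interchanged in the above definitions.

\begin{lemma}\label{env}
Condition {\rm(R)} holds if and only if, along every regular subsequence,
\begin{equation}\label{agree}
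\ol\beta(x)=\ul\beta(x)=\beta(x),\qquad \ol\rho(x)=\ul\rho(x)=\rho(x)
\end{equation}
for almost every $x$.
\end{lemma}

\begin{proof}
The map $(\la,b)\mapsto(\beta,\rho)$ is bi-Lipschitz on the range allowed by \eqref{HT}. So (R) says that $\lim_\delta\limsup_n\int_0^Re_{n,\delta}(x)dx=0$ for all $R$ and both $\kappa$, where $e_{n,\delta}(x)=\sup_{|y-x|<\delta}|\kappa^n(y)-\kappa(x)|$. Along a regular subsequence, both $\liminf_ne_{n,\delta}$ and $\limsup_ne_{n,\delta}$ decrease to $\max(\ol\kappa-\kappa,\kappa-\ul\kappa)$ as $\delta\downarrow0$. Thus (R) implies \eqref{agree} a.e., by Fatou's lemma.

If (R) fails, then $\int_0^Re_{n_k,\delta_k}dx\ge\eps$ for some $\kappa$, $R$, $\eps>0$, $n_k\to\infty$ and $\delta_k\to0$. The same holds with any fixed $\delta$ in place of $\delta_k$, for large $k$. Along a regular subsequence of $(n_k)$, the reverse Fatou lemma gives $\int_0^R\max(\ol\kappa-\kappa,\kappa-\ul\kappa)dx\ge\eps$.
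\end{proof}

\subsection{Relaxed solutions}

Fix a subsequence and its envelopes. A \emph{relaxed solution} for $w\in\mathcal D$ is a pair
\[
(y,z)=\Gamma\Big(w+\int g\Big),\qquad\text{where $g$ is measurable and }\ul\beta(y)\le g\le\ol\beta(y)\text{ a.e.}
\]
We also use the term for $y$ alone. No adaptedness is required.

\begin{lemma}\label{closed}
Let $w_n\to w$ and $(y_n,z_n)=\Gamma(w_n+\int f_n(y_n))$, where $|f_n|\le C$. Suppose that the limit points of $f_n(x_n)$ lie in $[\ul\beta(x),\ol\beta(x)]$ whenever $x_n\to x$. Then every subsequence has a further one along which $\int f_n(y_n)\to\int g$ u.o.c.\ for some $g$, and $(y_n,z_n)$ converges to $\Gamma(w+\int g)$, which is a relaxed solution for $w$.
\end{lemma}

\begin{proof}
The two convergences follow from the Arzel\`a--Ascoli theorem and the continuity of $\Gamma$. Call the limit $(y,z)$. Since $y_n\to y$ a.e., Fatou's lemma gives $\int_s^t\ul\beta(y)\le\int_s^tg\le\int_s^t\ol\beta(y)$ for all $s<t$.
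\end{proof}

\begin{lemma}\label{comp}
Let $w\in\mathcal D$ and $y_i=\Gamma_1(w+v_i)$, $i=1,2$, with $v_i\in\mathcal D$ continuous.
\begin{itemize}
\item[(i)] If $y_1(t)>y_2(t)$, there is $s<t$ such that $y_1>y_2$ on $(s,t]$ and
\[
y_1(t)-y_2(t)\le(v_1-v_2)(t)-(v_1-v_2)(s).
\]
\item[(ii)] If $v_i=\int g_i$, where $g_1\le f(y_1)$ and $g_2\ge f(y_2)$ a.e.\ for a Lipschitz $f$, then $y_1\le y_2$.
\item[(iii)] There are a smallest and a largest relaxed solution, $\ul y[w]$ and $\ol y[w]$. Their values at time $t$ are measurable functions of the restriction of $w$ to $[0,t]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $s=\sup\{r\le t:y_1(r)\le y_2(r)\}$. Since $y_i(s)=(y_i(s-)+w(s)-w(s-))^+$, a jump preserves the order. Hence $y_1(s)\le y_2(s)$ and $s<t$. On $(s,t]$ we have $y_1>0$, so $\Gamma_2(w+v_1)$ is constant on $[s,t]$, while $\Gamma_2(w+v_2)$ is nondecreasing. The inequality follows.

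(ii) By (i), $(y_1-y_2)^+\le\mathrm{Lip}(f)\int(y_1-y_2)^+$. Apply Gronwall's lemma.

(iii) The functions $f_m(x)=\sup_{x'\ge0}(\ol\beta(x')-m|x-x'|)$ are Lipschitz and decrease to $\ol\beta$. They satisfy the hypothesis of Lemma \ref{closed}. Picard iteration solves $y_m=\Gamma_1(w+\int f_m(y_m))$, and shows that $y_m$ has the stated measurability. By (ii), $y\le y_{m+1}\le y_m$ for every relaxed solution $y$. By Lemma \ref{closed}, a subsequence of $y_m$ converges to a relaxed solution. The convergence is u.o.c.\ because $w$ is fixed. So $\ol y[w]=\lim_my_m$ is as required. The construction of $\ul y[w]$ is symmetric.
\end{proof}

Call $w$ \emph{good} if $\ul y[w]=\ol y[w]$ and this path spends zero time in the set where \eqref{agree} fails.

\begin{lemma}\label{crit}
Suppose that, along the fixed subsequence, $(\hat A^n,\hat S^n)\To(W_A,W_S)$ without common jumps, and that $W=W_A-W_S$ is a.s.\ good. Then $Y=\ol y[W]$ gives an adapted solution of \eqref{Yeq}, and $(\hat X^n,\hat I^n)\To(X,L)$ along the subsequence, with $(X,L)$ as in \eqref{TC}.
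\end{lemma}

\begin{proof}
By Skorohod's representation, assume that the primitives converge a.s., and fix a typical sample point. Every relaxed solution has first component $Y$ and drift $g=\beta(Y)$ a.e. So Lemmas \ref{clock} and \ref{closed} give $(Y^n,Z^n)\to(Y,Z)=\Gamma(W+\int\beta(Y))$. Moreover $\rho^n(Y^n)\to\rho(Y)$ a.e. By \eqref{pre}, $T^n\to T$ u.o.c., and hence $\tau^n\to T^{-1}$ u.o.c. Finally, $(\hat X^n,\hat I^n)=(Y^n,Z^n)\circ\tau^n$.
\end{proof}

\section{Proofs of main results}\label{sec4}

\subsection{Preliminaries}\label{prelim}

Let $W$ be a Brownian motion with variance $\sigma^2$ with respect to some filtration. Let $U=\Gamma_1(W+\int g)$, with $g$ progressively measurable and $|g|\le C$. We record four facts.

\begin{itemize}
\item[(P1)] By Girsanov's theorem, on each bounded time interval $U$ is a reflected Brownian motion under an equivalent measure. So the time that $U$ spends in a Borel subset of $\R_+$ vanishes a.s.\ if and only if the set is Lebesgue null.

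\item[(P2)] With this $W$, \eqref{Yeq} is the equation $\Psi=W+\int\beta(\Gamma_1(\Psi))$, whose drift is a bounded nonanticipating functional. By Girsanov's theorem it has a weak solution, unique in law. By L\'evy's characterization, \eqref{TC} turns it into a weak solution of \eqref{SDE}. Conversely, if $(X,L)$ solves \eqref{SDE} and $\tau=\int\la(X)$, then $(X,L)\circ\tau^{-1}$ is a weak solution of \eqref{Yeq} and $T=\tau^{-1}$. Hence \eqref{SDE} is weakly well posed, and the statement on occupation times in (P1) holds for $X$.

\item[(P3)] For given $\sigma$, the law of $X$ determines $(\la,b)$ almost everywhere. Indeed, $\sigma^2\int\la(X)$ is the quadratic variation of $X$, and $\int b(X)$ is the finite variation part of $\int_0^\cdot1_{\{X>0\}}dX$ in the filtration of $X$. So two pairs giving the same law differ only on a set in which $X$ spends no time.

\item[(P4)] There is $c=c(t,C,\sigma)$ such that, for bounded Borel $f$ with compact support,
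\[
\E\Big|\int_0^tf(U(s))ds\Big|\le c\,\sup_{x\ge0}\Big|\int_0^xf(y)dy\Big|.
\]
To see this, let $F''=f$ and $F(0)=F'(0)=0$. The It\^o--Tanaka and occupation time formulas \cite[Section VI.1]{RY} give $\frac{\sigma^2}2\int_0^tf(U)ds=F(U(t))-\int_0^tF'(U)(dW+g\,ds)$. Each term on the right has $L^1$ norm at most a constant times $\|F'\|_\infty$.
\end{itemize}

\subsection{Key lemmas and proofs of Theorems \ref{th1}, \ref{th3} and \ref{th4}}

\begin{lemma}\label{stable}
Under the hypotheses of Theorem \ref{th3}(a), fix a regular subsequence. Then $W$ is a.s.\ good, and each adapted solution of \eqref{Yeq} is a.s.\ a relaxed solution.
\end{lemma}

\begin{lemma}\label{fbm}
The same is true under the hypotheses of Theorem \ref{th3}(b).
\end{lemma}

For the multi-level queue, $\ol\beta(x)$ and $\ul\beta(x)$ are the larger and the smaller of $\beta(x\pm)$. Write $\beta_i=b_i/\la_i$.

\begin{lemma}\label{generic}
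Fix $\beta_1,\dots,\beta_K$ and any process $W$ with paths in $\mathcal D$. For almost every $(\ell_1,\dots,\ell_{K-1})$, the following holds a.s. The paths $\ul y[W]$ and $\ol y[W]$ coincide, and they spend zero time at each $\ell_i$ for which $\beta_i=\beta_{i+1}$.
\end{lemma}

For the model \eqref{streams}, given continuous paths $w=(w_1,\dots,w_J)$ starting at $0$, put
\[
F_w(h)=\sum_{j=1}^J\epsilon_jw_j\Big(\sum_{i=1}^Kr_{ij}h_i\Big)+\sum_{i=1}^Kb_ih_i,\qquad h\in\R_+^K.
\]
Call $G:\R_+\to\R_+^K$ \emph{admissible} for $w$ if its components are nondecreasing with sum $\iota$, and each $G_i$ is locally constant on the open set of times where $\Gamma_1(F_w(G))\notin[\ell_{i-1},\ell_i]$. Let $\bW$ be the vector of Brownian motions in Theorem \ref{th4}.

\begin{lemma}\label{multi}
Almost surely there is exactly one admissible $G$ for $\bW$. The pair $\Gamma(F_{\bW}(G))$ has the law of $(X,L)$ in Theorem \ref{th4}.
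\end{lemma}

We first deduce the three theorems from these lemmas.

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that $\hat A^n-\hat S^n\To\sigma B$. Every subsequence has a regular subsequence along which $(\hat A^n,\hat S^n)$ converges in distribution to a continuous pair. Lemma \ref{stable} with $\alpha=2$, Lemma \ref{crit} and (P2) give $(\hat X^n,\hat I^n)\To(X,L)$ along it. Hence the full sequence converges.

Conversely, suppose that $(\hat X^n,\hat I^n)\To(X,L)$. Again it suffices to argue along a regular subsequence. By \eqref{pre}, $W^n$ is a function of $\hat X^n$, as are $O^n$ and $\phi^n$. To find their limits in distribution, we may thus assume that $(\hat X^n,\hat I^n)$ converges a.s. The idle time $\sqrt n\,\hat I^n/\la^n(0)$ tends to zero. By Lemma \ref{env} and (P2), \eqref{agree} holds at $X(t)$ for a.e.\ $t$. Therefore, u.o.c.,
\[
\tau^n\to\tau=\int\la(X),\qquad (Y^n,Z^n)\to(Y,Z)=(X,L)\circ\tau^{-1},\qquad \int\beta^n(Y^n)\to\int\beta(Y).
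\]
By Lemma \ref{clock}, $O^n\to0$, $\phi^n\to\iota$ and $W^n\to Y-Z-\int\beta(Y)$. The last limit has the law of $\sigma B$, by (P2). On the original probability space, $\mathcal C$-tightness now gives $\hat S^n\circ\phi^n-\hat S^n\To0$. Hence $\hat A^n-\hat S^n\To\sigma B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
In cases (a) and (b), Lemmas \ref{crit}, \ref{stable} and \ref{fbm} show that \eqref{Yeq} has exactly one adapted solution. They also give convergence to the corresponding $(X,L)$ along every regular subsequence, which suffices.

For (c), take thresholds as in Lemma \ref{generic}, and assume that the primitives converge a.s. Fix a typical sample point. By Lemmas \ref{clock} and \ref{closed}, $Y^n\to Y=\ol y[W]$. Consider the occupation times of the $K$ levels by $c_nY^n$, counting the state $0$ in level $1$. Any subsequential limit of these has the form $(\int\nu_i)_i$, where $\nu_i\ge0$, $\sum_i\nu_i=1$, and $\nu_i=0$ a.e.\ on $\{Y\notin[\ell_{i-1},\ell_i]\}$. Along such a subsequence,
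\[
(Y^n,Z^n)\to\Gamma\Big(W+\int\sum_i\beta_i\nu_i\Big),\qquad T^n\to\int\sum_i\nu_i/\la_i.
\]
At times when $Y\notin\{\ell_1,\dots,\ell_{K-1}\}$, the vector $\nu$ is determined by $Y$. On $\{Y=\ell_i\}$, $1\le i<K$, there is no reflection, so
\[
\nu_i+\nu_{i+1}=1,\qquad (\beta_i\nu_i+\beta_{i+1}\nu_{i+1})dt=d(Y-W).
\]
These relations determine $\nu$ a.e.\ on that set if $\beta_i\ne\beta_{i+1}$, and otherwise the set is null. So $(Y^n,Z^n,T^n)$ converges along the full sequence to a measurable function of $W$. Composing with $\tau^n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Assume that $(\hat N^n_j)_j\to\bW$ a.s. By \eqref{streams},
\[
(\hat X^n,\hat I^n)=\Gamma\Big(\sum_j\epsilon_j\hat N^n_j\Big(\sum_{i=0}^K\frac{r^n_{ij}}nG^n_i\Big)+\sum_{i=1}^K(b_i+o(1))G^n_i\Big).
\]
So $\hat I^n$ is locally uniformly bounded and $G^n_0\to0$. The functions $G^n_i$ are $1$-Lipschitz. If $(G^n_1,\dots,G^n_K)\to G$ along a subsequence, then $(\hat X^n,\hat I^n)\to\Gamma(F_{\bW}(G))$ u.o.c.\ along it, and consequently $G$ is admissible. Now apply Lemma \ref{multi}.
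\end{proof}

\subsection{Proof of Lemma \ref{stable}}

By Lemma \ref{env}, \eqref{agree} fails only on a null set. Let $(Y,Z)=\Gamma(W+\int g)$ be one of the two extremal relaxed solutions, or an adapted solution of \eqref{Yeq}. In each case $Y$ is adapted and $|g|\le C$. It suffices to show that $Y$ a.s.\ spends zero time in a given null set, and that the extremal solutions coincide.

\step1 {\it Time at the origin.}
Lemma \ref{comp}(ii) gives $Y\ge\Gamma_1(W-C\iota)$. By time reversal, $\Gamma_1(W-C\iota)(t)$ has the law of $\sup_{s\le t}(W(s)-Cs)$. As $s\downarrow0$,
\[
\PP(W(s)>Cs)=\PP(W(1)>Cs^{1-1/\alpha})\to\PP(W(1)>0)>0.
\]
By Blumenthal's law, the supremum is a.s.\ positive for $t>0$. So $\{Y=0\}$ is a.s.\ Lebesgue null. It follows that $\int g=\int_0^\cdot1_{\{Y>0\}}d(Y-W)$ is adapted, and $g$ may be taken progressively measurable.

\step2 {\it The case $\alpha=2$.}
By (P1), $Y$ spends zero time in null sets. So both extremal solutions satisfy \eqref{Yeq}, and by (P2) they have the same law. Being ordered, they are equal. From now on let $\alpha<2$.

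\step3 {\it Null sets.}
Let $\mathcal L$ be the generator of $W$ and $\mathcal R_q$ its resolvent. The density $p_t$ of $W(t)$ is smooth, and $p_1,p_1'$ are bounded and integrable. For conjugate exponents $r,r'$, scaling gives
\begin{equation}\label{dens}
\|p_t\|_{r'}=t^{-1/(\alpha r)}\|p_1\|_{r'},\qquad \|p_t'\|_{r'}=t^{-(1+1/r)/\alpha}\|p_1'\|_{r'}.
\end{equation}
Fix a finite $r>1/(\alpha-1)$, so that both expressions are integrable at $t=0$. For $s\ge0$ let $V_s(t)=Y(s)+W(s+t)-W(s)+\int_s^{s+t}g$. For $h\in C_c^\infty(\R)$ and $u=\mathcal R_1h$, It\^o's formula and \eqref{dens} give
\[
\Big|\E\int_0^\infty e^{-t}h(V_s(t))dt\Big|\le\|u\|_\infty+C\|u'\|_\infty\le\mathrm{const}\,\|h\|_r.
\]
So $V_s$ a.s.\ spends zero time in a given null set. If $Y(t-)$ and $Y(t)$ are positive, then $Y(t)=V_s(t-s)$ for some rational $s<t$. In view of Step 1, $Y$ has the same property.

\step4 {\it The extremal solutions coincide.}
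Denote them by $(\ol Y,\ol Z)$ and $(\ul Y,\ul Z)$. By Step 3, both satisfy \eqref{Yeq}. For either one,
\[
Z(t)-Z(s)=\sup_{s\le v\le t}\Big(Y(s)+W(v)-W(s)+\int_s^v\beta(Y)\Big)^-.
\]
Since $\ol Y\ge\ul Y$, we get $d\ol Z\le d\ul Z+2C\,dt$. By Step 1, $d\ol Z$ is carried by a Lebesgue null set, and therefore
\begin{equation}\label{Zorder}
d\ol Z\le d\ul Z.
\end{equation}

By \eqref{dens} with $r=\infty$, we can fix $q$ so large that $C\int_0^\infty e^{-qt}\|p_t'\|_1dt\le\frac13$. Let $f\in C_b^1(\R)$ with $|f|\le C$. The linear operator $Qv=(\mathcal R_q(fv))'$ on $C^1_b(\R)$ satisfies
\[
\|Qv\|_\infty\le\tfrac13\|v\|_\infty,\qquad \|(Qv)'\|_\infty\le\tfrac13\|v'\|_\infty+\tfrac1{3C}\|f'\|_\infty\|v\|_\infty.
\]
It is thus a contraction for the norm $\|v\|_\infty+\eps\|v'\|_\infty$ if $\eps$ is small. So $v=Q(1+v)$ has a solution in $C_b^1$, and $\|v\|_\infty\le\frac12$. Put $u=\mathcal R_q(f(1+v))$ and $\varphi(x)=x+u(x)$. Then $u\in C_b^2$ and $u'=v$. As $W$ has mean zero,
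\[
\tfrac12\le\varphi'\le\tfrac32,\qquad \mathcal L\varphi+f\varphi'=qu.
\]
For either extremal solution, It\^o's formula gives
\[
\E\varphi(Y(t))=\varphi(0)+\E\int_0^t\big(qu+(\beta-f)\varphi'\big)(Y)ds+\E\Big[\varphi'(0)Z^c(t)+\sum_{s\le t}\big(\varphi(0)-\varphi(-\Delta Z(s))\big)\Big].
\]
Here $Z^c$ is the continuous part of $Z$ and $\Delta Z$ its jump. The local martingale that was dropped is a martingale, because $\varphi'$ is bounded and $W$ has a finite first moment. By \eqref{Zorder}, the last expectation is no larger for $\ol Z$ than for $\ul Z$. So $D(t)=\E(\ol Y(t)-\ul Y(t))$ satisfies
\[
D(t)\le q\int_0^tD(s)ds+3\,\E\int_0^t\big(|\beta-f|(\ol Y)+|\beta-f|(\ul Y)\big)ds.
\]
Let $f$ run through mollifications of $\beta$, extended by zero to $\R$. The constant $q$ does not change, and the last term tends to zero by Step 3. Gronwall's lemma gives $D=0$. \qed

\subsection{Proof of Lemma \ref{fbm}}

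Under (R$'$), \eqref{agree} fails only on a countable set, and $\ul\beta(x),\ol\beta(x)$ lie between $\beta(x-)$ and $\beta(x+)$.

\step1 {\it Almost surely, no path $y=\Gamma_1(W+\int g)$ with $g$ bounded spends positive time at any point.}
We have $\PP(2^j|W(t+2^{-j})-W(t)|\le j)=O(j2^{-j(1-H)})$. By Borel--Cantelli and Fubini, a.s.\ $2^j|W(t+2^{-j})-W(t)|\to\infty$ for a.e.\ $t$. The function $y-W$ has locally bounded variation, so it is differentiable a.e., and the same divergence holds for $y$. Let $E=\{t\le t_0:y(t)=x\}$. Then $1_E(t)1_E(t+2^{-j})\to0$ for a.e.\ $t$. The integral of this product tends to the measure of $E$, by continuity of translation in $L^1$. So $E$ is null.

It remains only to prove that $\ul y[W]=\ol y[W]$ a.s.

\step2 {\it Let $w,h\in\mathcal D$ be continuous, with $h(t)-h(s)\ge3\eps(t-s)$ for $s<t\le t_0$ and some $\eps>0$. Then $y_1=\ol y[w]$ and $y_2=\ul y[w+h]$ satisfy $y_1\le y_2$ on $[0,t_0]$.}

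Choose a step function $\gamma$ with finitely many jumps such that $|\gamma(x\pm)-\beta(x\pm)|\le\eps$ on a bounded interval containing the ranges of both paths on $[0,t_0]$. Change each drift by at most $\eps$, and move the change into the driving path. This gives $y_i=\Gamma_1(w_i+\int g_i)$, where $g_i$ lies between $\gamma(y_i-)$ and $\gamma(y_i+)$, and $k=w_2-w_1$ is strictly increasing on $[0,t_0]$.

Put $d=y_2-y_1$ and suppose that $s=\inf\{t:d(t)<0\}<t_0$. Let $x=y_1(s)=y_2(s)$.

First let $\gamma(x+)\le\gamma(x-)$, which includes the case $x=0$. Shortly after $s$, we have $g_1\le g_2$ wherever $y_1>y_2$. Take $t$ close to $s$ with $d(t)<0$. Lemma \ref{comp}(i) gives $s'\in[s,t)$ with $0<-d(t)\le k(s')-k(t)$, a contradiction.

Now let $\gamma(x+)>\gamma(x-)$, so that $x>0$. Let $r$ be the least time such that $y_1=y_2=x$ on $[r,s]$. Then $r>0$. On a short interval $[r',r]$, both paths are positive and meet no jump point of $\gamma$ other than $x$. There $d\ge0$, the increments of $d$ are those of $k+\int(g_2-g_1)$, and $g_2\ge g_1$ wherever $d>0$. So $d$ cannot return to zero once it is positive. As $d(r)=0$, it vanishes on $[r',r]$. By the choice of $r$, there is a subinterval on which $y_1=y_2\ne x$. On it $g_1=g_2$, so $k$ is constant, again a contradiction.

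\step3 Fix $t_0$. Write $W=W^\circ+W(t_0)h$ on $[0,t_0]$, where
\[
h(t)=\frac{\E[W(t)W(t_0)]}{\E[W(t_0)^2]}=\frac{t^{2H}+t_0^{2H}-(t_0-t)^{2H}}{2t_0^{2H}}.
\]
Then $W^\circ$ is independent of $W(t_0)$, and $h'$ is bounded below by a positive constant on $(0,t_0)$. Fix $W^\circ$. By Step 2, the open intervals
\[
\big(\ul y[W^\circ+ah](t_0),\ \ol y[W^\circ+ah](t_0)\big),\qquad a\in\R,
\]
are disjoint, so only countably many are nonempty. Since $W(t_0)$ has a density, $\ul y[W](t_0)=\ol y[W](t_0)$ a.s. Let $t_0$ range over the positive rationals. \qed

\subsection{Proof of Lemma \ref{generic}}

Fix $w\in\mathcal D$. Let $v_i=-1$ if $\beta_{i+1}>\beta_i$, and $v_i=1$ otherwise. Consider the thresholds $\ell+\theta v$, for $\theta$ in the interval where they are positive and strictly ordered. Increasing $\theta$ moves each jump of $\beta$ so as to enlarge the side with the greater value. So for $\theta<\theta'$ there is a Lipschitz $f$ with $\ol\beta^{\,\theta}\le f\le\ul\beta^{\theta'}$. This is clear by linear interpolation when $\theta'-\theta$ is small, and follows in general by subdividing $[\theta,\theta']$.

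Lemma \ref{comp}(ii) gives $\ol y^{\,\theta}[w]\le\ul y^{\theta'}[w]$. The disjoint intervals argument just used shows that $\ul y^\theta[w]=\ol y^{\,\theta}[w]$ for all but countably many $\theta$. This holds on every line parallel to $v$, so the extremal solutions agree for a.e.\ $\ell$.

If $\beta_i=\beta_{i+1}$, then $\ol y[w]$ does not depend on $\ell_i$. With the other thresholds fixed, it spends positive time at $\ell_i$ for only countably many values of $\ell_i$.

Thus, for every $w$, both assertions hold for a.e.\ $\ell$. The construction in Lemma \ref{comp}(iii) is jointly measurable in $(\ell,w)$, and Fubini's theorem completes the proof. \qed

\subsection{Proof of Lemma \ref{multi}}

Admissible paths are Lipschitz, and admissibility is preserved under u.o.c.\ limits of $(w,G)$. So the set of $w$ with two admissible paths is a countable union of closed sets, and $G$ depends continuously on $w$ where it is unique. The same reasoning shows that the events in Step 2 below are measurable.

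For $h\in\R_+^K$, let $\theta_hw$ have components $w_j(u_j+\cdot)-w_j(u_j)$, where $u_j=\sum_ir_{ij}h_i$. Then $F_w(h+h')=F_w(h)+F_{\theta_hw}(h')$.

\step1 {\it One admissible path.}
For $\delta=2^{-m}$, define $G^\delta$ recursively from $G^\delta(0)=0$. On $[k\delta,(k+1)\delta]$, increase at unit speed the component $i$ for which $(\ell_{i-1},\ell_i]$ contains $\Gamma_1(F_{\bW}(G^\delta))(k\delta)$, taking $i=1$ at the origin. By induction, $\theta_{G^\delta(k\delta)}\bW$ has the law of $\bW$ and is independent of $(G^\delta,F_{\bW}(G^\delta))$ on $[0,k\delta]$. Consequently $F_{\bW}(G^\delta)-\sum_ib_iG^\delta_i$ is a continuous martingale with quadratic variation $\sum_is_i^2G^\delta_i$.

The pairs $(\bW,G^\delta)$ are tight. Let $(\bW,G)$ be a limit point in distribution, and put $(X,L)=\Gamma(F_{\bW}(G))$. Then $G$ is admissible. Independence passes to weak limits, so for each dyadic $q$,
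\begin{equation}\label{fresh}
\theta_{G(q)}\bW\text{ has the law of $\bW$ and is independent of }X(q).
\end{equation}
The martingales have locally bounded fourth moments, uniformly in $\delta$. So $F_{\bW}(G)-\sum_ib_iG_i$ is a martingale in the filtration of $(G,F_{\bW}(G))$, with quadratic variation $\sum_is_i^2G_i$. As $\min_is_i>0$, the occupation time formula shows that $X$ spends zero time at $\ell_0,\dots,\ell_{K-1}$. Thus $G_i=\int1_{\{\ell_{i-1}<X\le\ell_i\}}$, and $(X,L)$ solves the required equation.

\step2 {\it Two adjacent levels.}
Fix $1\le i<K$, and let $e_1,\dots,e_K$ be the unit vectors. For $0\le s\le t$ set $\Phi_w(t,s)=F_w((t-s)e_i+se_{i+1})$. For $a\in\R$, call a function $\eta$ on $[0,t_1]$ an \emph{$a$-solution} for $w$ if:
\begin{itemize}
\item $\eta(0)=0$, and $\eta$ and $\iota-\eta$ are nondecreasing;
\item $\eta$ is locally constant where $a+\Phi_w(t,\eta(t))<0$;
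\item $\iota-\eta$ is locally constant where $a+\Phi_w(t,\eta(t))>0$.
\end{itemize}
Let $p(a)$ be the probability that there are two different $a$-solutions for $\bW$ on some common interval. We claim that $p\equiv0$.

If $a<a'$, an $a$-solution $\eta$ never exceeds an $a'$-solution $\eta'$. Indeed, at a time when they agree, either $a+\Phi_w<0$ or $a'+\Phi_w>0$. In the first case $\eta$ is constant for a while, and in the second $\eta'$ has slope one for a while. So $\eta$ cannot overtake $\eta'$. Two different $a$-solutions are strictly separated at some rational time by some rational number, and by the ordering this pair of rationals determines $a$. For each $w$, then, only countably many $a$ admit two solutions. Hence $p(a)=0$ for a.e.\ $a$.

For $a<0$, every $a$-solution vanishes until the first zero $\zeta$ of $a+F_{\bW}(te_i)$. Its continuations after $\zeta$ are exactly the $0$-solutions for $\theta_{\zeta e_i}\bW$. The strong Markov property of $(W_j(r_{ij}t))_j$ gives $p(a)=\PP(\zeta<\infty)p(0)$. Here $\PP(\zeta<\infty)>0$, because $F_{\bW}(te_i)$ is a Brownian motion with drift and with variance $s_i^2>0$. The case $a>0$ is the same, with $e_{i+1}$. It follows that $p(0)=0$, and then $p\equiv0$.

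\step3 {\it Uniqueness.}
Work on the probability space of Step 1. Suppose that at some sample point there is an admissible $G'\ne G$. Let $\zeta$ be the largest time such that $G'=G$ on $[0,\zeta]$. Then $X(\zeta)=\ell_i$ for some $1\le i<K$, since otherwise both paths would continue in the same coordinate direction. In particular $\zeta>0$.

Choose a dyadic $q<\zeta$ and $t_1>\zeta$ such that both reflected paths stay in $(\ell_{i-1},\ell_{i+1})$ during $[q,t_1]$. On this interval there is no reflection, and only components $i$ and $i+1$ move. So $G_{i+1}(q+\cdot)-G_{i+1}(q)$ and its analogue for $G'$ are different $(X(q)-\ell_i)$-solutions for $\theta_{G(q)}\bW$. By \eqref{fresh} and Step 2, this has probability zero for each of the countably many pairs $(q,i)$. \qed

\subsection{Proof of Theorem \ref{th2}}

We delay the points of a renewal process by amounts that the FCLT does not detect, so that the queue stays almost all the time at states of our choice.

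By Lemma \ref{env}, there are $\kappa\in\{\beta,\rho\}$ and regular subsequences $\mathcal N_0,\mathcal N_1$, possibly equal, such that
\begin{equation}\label{differ}
\text{$\ol\kappa$ along $\mathcal N_0$ and $\ul\kappa$ along $\mathcal N_1$ differ on a set of positive measure.}
\end{equation}
Otherwise all envelopes of $\beta$ along regular subsequences would agree a.e., as would those of $\rho$, and (R) would hold.

Let $N$ be a renewal process whose gaps take the values $\frac12$ and $1+2\sigma^2$ and have mean $1$. Their variance is $\sigma^2$, so $\hat N^n(t)=n^{-1/2}(N(nt)-nt)$ converges in distribution to $\sigma B$. We shall choose $n_1<n_2<\cdots$ inductively, with $n_m\in\mathcal N_0$ for even $m$ and $n_m\in\mathcal N_1$ for odd $m$, so that the windows $(n_m/m,\,mn_m+1)$ are disjoint. Outside the windows, $A=N$.

\step1 {\it The $m$-th window.}
Suppose that the earlier windows have been constructed, and let $n$ be a large candidate for $n_m$. Let $I_j=((j-1)/m,j/m]$, $j\ge1$. Choose $x^n_j\in I_j$ that maximizes $\kappa^n$ on $I_j$ if $m$ is even, and minimizes it if $m$ is odd. Put $x^n_0=0$. Define $\pi:\Z_+\to\Z_+$ by $\pi(0)=0$ and
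\[
\pi(v)=1\vee\lceil\sqrt n\,x^n_j\rceil\qquad\text{if }v/\sqrt n\in I_{j+1},\ j\ge0.
\]
Then $1\le\pi(v)\le v\le\pi(v)+2\sqrt n/m$ for $v\ge1$.

Measure time in the $n$-th system by the argument $u$ of $A$. The queue length is then $Q(u)=\sqrt n\,Y^n(u/n)=A(u)-D(u)$, where $D=\lfloor\int(\mu^n/\la^n)(Q)\rfloor$. Put $V=N-D$, so that $V-Q=N-A$. On $(n/m,mn]$ let $A$ jump only at points $u\in n^{-1}\Z$, by one, and do so exactly when
\[
Q(u-)<\pi(V(u-)).
\]
Since $\pi(v)\le v$, this rule keeps $A\le N$. During $(mn,mn+1)$, let $A$ copy the jumps of $N$ and make up its remaining deficit by unit jumps at other times.

If $N-A>2\sqrt n/m$ while the rule is in force, then $Q<\pi(V)$, and $A$ jumps at the next grid point. The points of $N$ are at least $\frac12$ apart. So for $n\ge3$, throughout the window,
\begin{equation}\label{close}
0\le N(u)-A(u)\le2\sqrt n/m+1\le2\sqrt{u/m}+1.
\end{equation}
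Whatever the $n_m$ are, it follows that $N(u)-A(u)=o(\sqrt u)$, and so $\hat A^n\To\sigma B$.

\step2 {\it The limit $n\to\infty$ for fixed $m$.}
Pass to a subsequence of the relevant $\mathcal N_0$ or $\mathcal N_1$ along which $(\beta^n,\rho^n)(x^n_j)$ converges for each $j$. Let $(\beta_m,\rho_m)$ be the step function equal to this limit on $I_{j+1}$. Put $\hat V^n(t)=V(nt)/\sqrt n$. We claim that, along a further subsequence, $(\hat V^n,T^n)\To(U_m,T_m)$ on $[0,m]$, where
\begin{equation}\label{Um}
U_m=\Gamma_1\Big(W+\int g_m\Big),\qquad T_m=\int r_m,\qquad (g_m,r_m)=(\beta_m,\rho_m)(U_m)\ \text{ a.e.\ on }[1/m,m].
\end{equation}
Here $|g_m|\le C$, $C^{-1}\le r_m\le C$, and $W$ is a Brownian motion with variance $\sigma^2$ in a filtration to which $\int g_m$ is adapted.

A cell of the grid $n^{-1}\Z$ inside $(n/m,mn]$ that meets $\{Q<\pi(V)\}$ contains a jump of $N$, $D$ or $A$. Each of these processes has at most $2mn$ jumps by time $mn$. Therefore
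\begin{equation}\label{short}
\big|\{u\in(n/m,mn]:Q(u)<\pi(V(u))\}\big|\le6m+1.
\end{equation}
The earlier windows have a fixed total length. So the time up to $mn$ during which $Q=0<V$ is bounded uniformly in $n$. Also, $V=0$ implies $Q=0$. Hence $Z^n=\sqrt n\int1_{\{\hat V^n=0\}}+O(n^{-1/2})$. Adding $\hat N^n-\hat A^n$ to \eqref{pre2} and using $|\hat S^n|\le n^{-1/2}$, we obtain
\[
\hat V^n=\Gamma_1\Big(\hat N^n+\int\beta^n(Y^n)1_{\{Y^n>0\}}+O(n^{-1/2})\Big)\qquad\text{on }[0,m].
\]
The integral here and $T^n$ are uniformly Lipschitz. This gives tightness, the first two relations in \eqref{Um}, and the bounds on $g_m,r_m$. For $t>0$ and large $n$, the system up to time $nt$ is a function of $N$ on $[0,nt]$. Moreover, $N$ starts afresh at its next point, at most $1+2\sigma^2$ later. So the increments of the limit $W$ after $t$ are independent of $(W,\int g_m)$ on $[0,t]$.

For the last relation in \eqref{Um}, assume a.s.\ convergence. By (P1), for a.e.\ $t\in(1/m,m)$ the point $U_m(t)$ is interior to some $I_{j+1}$. For such $t$ there is $\delta>0$ such that, for large $n$, $\pi(V)$ equals $k=1\vee\lceil\sqrt n\,x^n_j\rceil$ throughout $[n(t-2\delta),n(t+\delta)]$. During this period $Q\le k+2\sqrt n/m$, and there are no arrivals while $Q\ge k$. While $Q>0$, departures are at most $2$ apart, since $\mu^n/\la^n\ge\frac12$ for large $n$. Hence $Q\le k$ on $[n(t-\delta),n(t+\delta)]$. By \eqref{short}, $Q=k$ there outside a set of bounded measure. This proves the claim.

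Choose $n_m$ in this subsequence so large that the new window follows the earlier ones, and so that $(\hat V^{n_m},T^{n_m})$ and $(U_m,T_m)$ can be coupled to be within $1/m$ uniformly on $[0,m]$ with probability at least $1-1/m$. Later windows do not affect these processes on $[0,m]$.

\step3 {\it The limit $m\to\infty$.}
Let $m\to\infty$ through the even integers, or through the odd ones. Pass to a subsequence along which $(\beta_m,\rho_m)\to(\tilde\beta,\tilde\rho)$ weak-$*$ in $L^\infty$, and $(W,\int g_m,U_m,T_m)\To(W,\int g,Y,T)$ on every bounded interval. Then $Y=\Gamma_1(W+\int g)$, and the Brownian property of $W$ in the joint filtration persists.

Fix $t$ and $R$, let $\chi=1_{[0,R]}$, and let $f$ be bounded and continuous. The integrals $\int_0^x(\beta_m-\tilde\beta)\chi$ tend to zero uniformly in $x$. So (P4) bounds both
\[
\limsup_m\E\Big|\int_0^t((\beta_m-f)\chi)(U_m)ds\Big|\qquad\text{and}\qquad \E\Big|\int_0^t((\tilde\beta-f)\chi)(Y)ds\Big|
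\]
by $c\|(\tilde\beta-f)\chi\|_1$, which can be made arbitrarily small. Also, $\int f(U_m)\To\int f(Y)$ jointly with the other processes, and $\|U_m\|^*_t$ is tight. With \eqref{Um}, this yields $\int g=\int\tilde\beta(Y)$. In the same way, $T=\int\tilde\rho(Y)$.

By \eqref{close}, $Y^{n_m}-\hat V^{n_m}\to0$ u.o.c. The choice of $n_m$ therefore gives
\[
\hat X^{n_m}=Y^{n_m}\circ(T^{n_m})^{-1}\To Y\circ T^{-1}
\]
along the subsequence. By (P2), this limit solves \eqref{SDE} with $\la=1/\tilde\rho$ and $b=\tilde\beta/\tilde\rho$.

Finally, for even $m$ and $x\in I_j$, the value $\kappa_m(x+1/m)$ is the limit of $\sup_{I_j}\kappa^n$ along $\mathcal N_0$. For irrational $x$, it tends to $\ol\kappa(x)$ as $m\to\infty$. So for the even subsequence, $\tilde\kappa$ is a.e.\ the upper envelope along $\mathcal N_0$. Likewise, for the odd one it is a.e.\ the lower envelope along $\mathcal N_1$. By \eqref{differ} and (P3), the two limit laws are different, and $\hat X^n$ does not converge in distribution. \qed

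\end{document}
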